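\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\NC}{\mathit{NC}}
\newcommand{\LF}{\PS_{\NC_2}^{\mathrm{lf}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gpar}{\gamma_{2n}^{\mathrm{par}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Higher order free cumulants, one entry at a time]
{Higher order free cumulants of complex Wigner matrices, one entry at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

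\begin{abstract}
Mingo and Munoz George found the free cumulants of every order of a complex
Wigner matrix. We give a short proof of their theorem. At leading order, the
connectivity condition in the expansion of a cumulant of traces splits into one
condition for each matrix entry, and this reduces the problem to the case of a
single entry $x$. We also solve the recursion in their theorem: up to explicit
factors, its terms are the ordinary free cumulants of the sequence
$k_n(|x|^2,\dots,|x|^2)/(n-1)!$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The semi-circle law \cite{W} sees only one parameter of a Wigner matrix, the
variance of its entries. The joint classical cumulants of the traces see more.
Khorunzhy, Khoruzhenko and Pastur \cite{KKP} found that the covariance of two
traces involves the fourth cumulant of an entry. Male, Mingo, P\'ech\'e and
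Speicher \cite{MMPS} described this covariance by the annular diagrams of
\cite{MN}, and Munoz George and Mingo \cite{MM3} treated three traces, where the
sixth cumulant enters. These answers are shortest when written in the higher
order free cumulants of Collins, Mingo, \'Sniady and Speicher \cite{CMSS}.

The problem for any number of traces was solved by Mingo and Munoz George
\cite{MM}, through a long analysis of graphs glued along edges. Such gluings
were later used by Bao and Munoz George \cite{BM} to bound cumulants of growing
order. Sums over trees weighted by planar maps also arise in the work of
Buc-d'Alch\'e and Hiesmayr \cite{BH} on formal large deviations. We know of no
proof of the formula of \cite{MM} besides the original one, and the purpose of
this paper is to give a short one.

We write $k_n$ for the classical joint cumulants. A complex random variable $x$
with moments of all orders is \emph{$R$-diagonal} if every joint cumulant with
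unequal numbers of arguments $x$ and $\bar x$ is zero. For such a variable put
\[
\beta_{2n}=k_{2n}(x,\bar x,\dots,x,\bar x),\qquad c_n=k_n(|x|^2,\dots,|x|^2).
\]

\begin{definition}
A \emph{complex Wigner matrix} is a self-adjoint random matrix
$X_N=N^{-1/2}(x_{i,j})_{i,j=1}^N$ in which
\begin{itemize}
\item[$\diamond$] the variables $x_{i,j}$ with $i\le j$ are independent;
\item[$\diamond$] for $i<j$, $x_{i,j}$ has the law of a fixed $R$-diagonal
variable $x$;
\item[$\diamond$] each $x_{i,i}$ is a centred real Gaussian of variance
$\beta_2$.
\end{itemize}
\end{definition}

The \emph{fluctuation moments} of $X_N$ are the limits
\begin{equation}\label{eq:alpha}
\alpha_{m_1,\dots,m_r}=\lim_{N\to\infty}N^{r-2}\,
k_r\bigl(\Tr(X_N^{m_1}),\dots,\Tr(X_N^{m_r})\bigr).
\end{equation}
Throughout, $m=m_1+\dots+m_r$, and $\gamma\in S_m$ is the permutation whose
cycles are the consecutive intervals of lengths $m_1,\dots,m_r$. The set
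$\PS_{\NC}(\gamma)$ of non-crossing partitioned permutations and the free
cumulants $\kappa_{m_1,\dots,m_r}$ are recalled in Section~\ref{sec:nc},
together with our conventions on partitions. The statements require the
following notation.

\begin{notation}
Let $\sigma$ be a permutation and $\tau\ge\sigma$ a partition. The bipartite
multigraph $\Gamma(\tau,\sigma,\gamma)$ has a black vertex for each block of
$\tau$ and a white vertex for each block of $\sigma\vee\gamma$. Each cycle of
$\sigma$ is an edge, joining the two blocks that contain it.

We denote by $\PS_{\NC_2}(\gamma)$ the set of
$(\tau,\sigma)\in\PS_{\NC}(\gamma)$ in which $\sigma$ is a pairing. A pair of
$\sigma$ is a \emph{loop block} if it lies in one cycle of $\gamma\sigma$. The
subset $\LF(\gamma)$ of \emph{loop free} elements consists of those in which
every loop block is a block of $\tau$.
\end{notation}

\begin{notation}
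If $(w_n)_{n\ge1}$ is a sequence and all blocks of $\tau$ have even size, put
$w_\tau=\prod_{V\in\tau}w_{|V|/2}$. We set $b_n=\beta_{2n}$, so that
$b_\tau=\prod_{V\in\tau}\beta_{|V|}$.

Let $\gpar=(1,2)\cdots(2n-1,2n)$. A partition of $[2n]$ \emph{respects parity}
if each block has as many odd as even elements. Let $\cT_n$ be the set of pairs
$(\tau,\sigma)$ such that $\sigma$ is a pairing of $[2n]$ respecting parity,
$\sigma\le\tau$, and $\Gamma(\tau,\sigma,\gpar)$ is a tree. Let $C_{2n}$ be the
sum of $b_\tau$ over those $\tau$ that respect parity, satisfy
$\tau\vee\gpar=1_{2n}$, and occur in no element of $\cT_n$. Define
$(\delta_n)_{n\ge1}$ by
\begin{equation}\label{eq:rec}
\delta_n=2^{n-1}(\beta_{2n}+C_{2n})-
\sum_{\substack{(\tau,\sigma)\in\PS_{\NC_2}(\gpar)\\ \tau\ne1_{2n}}}
\bigl(\delta_\tau-2^{n-\#(\tau)}b_\tau\bigr).
\end{equation}
In particular $\delta_1=\beta_2$.\footnote{In \cite[Theorem 1.5]{MM} the
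recursion is printed without parentheses around the summand, and with
$\#(\sigma)$ in place of $\#(\sigma|_V)$ in an exponent.
Equation~\eqref{eq:rec} is the form that results from the derivation in
\cite[\S5.3]{MM} and is used in \cite[\S5.4]{MM}.}
\end{notation}

The next three statements are Theorems 1.5 and 1.6 and Corollary 1.7 of
\cite{MM}.

\begin{theorem}\label{thm:cumulants}
Let $X_N$ be a complex Wigner matrix. If $u$ is even and $(u,v)\ne(2,0)$, the
free cumulant with $u$ indices equal to $1$ and $v$ indices equal to $2$ is
\[
\kappa_{1,\dots,1,2,\dots,2}=(-1)^{u/2}\frac{u!}{2^{u/2}(u/2)!}\,\delta_{u/2+v}.
\]
All other free cumulants are zero.
\end{theorem}

\begin{theorem}\label{thm:moments}
For all $m_1,\dots,m_r$ the limit \eqref{eq:alpha} exists, and
\[
\alpha_{m_1,\dots,m_r}=\sum_{(\tau,\sigma)\in\LF(\gamma)}\delta_\tau .
\]
\end{theorem}

By Theorem~\ref{thm:cumulants}, the summand here is the multiplicative extension
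$\kappa_{(\tau,\sigma)}$ of the free cumulants.

\begin{corollary}\label{cor:gue}
For the GUE, $\alpha_{m_1,\dots,m_r}=|\NC_2(m_1,\dots,m_r)|$.
\end{corollary}

Our argument also solves the recursion. We have not seen the following formula
elsewhere.

\begin{proposition}\label{prop:closed}
Write $\delta_n=2^{n-1}(n-1)!\,R_n$. Then $(R_n)_n$ is the sequence of first
order free cumulants of $(c_n/(n-1)!)_n$; that is,
\[
\frac{c_n}{(n-1)!}=\sum_{\nu\in\NC(n)}\ \prod_{V\in\nu}R_{|V|}.
\]
\end{proposition}

Let us describe the proof. Once we fix which matrix indices coincide, a cumulant
of traces is a sum over the partitions $\tau$ with $\tau\vee\gamma=1_m$. The new
step is to show that at leading order this global condition is a product of
local ones, one for each matrix entry. An off-diagonal entry that occurs $2n$
times, counting conjugates, then contributes the factor $c_n$. The sum in
Theorem~\ref{thm:moments} factors for the same reason, and \eqref{eq:rec} says
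exactly that the local factors agree. This replaces the separate treatment of
crossing and non-crossing limit triples in \cite{MM}, the pseudo-cumulants, and
the correction for overcounting.

Several other ideas are taken from \cite{MM}: the graph $\Gamma$, the loss of
two vertices at each gluing, the switching of two parallel pairs, the count in
Lemma~\ref{lem:count}, and the cancellation of loop blocks against fixed points.
We prove them all in the form we need, and rely on no result of \cite{MM}.

The paper is arranged as follows. Section~\ref{sec:nc} contains the definitions
and the standard facts that we quote. Section~\ref{sec:graphs} proves the lemma
that makes connectivity local. In Section~\ref{sec:asymptotics} we show that the
limits exist and factor their terms. In Section~\ref{sec:leading} we deduce the
main results and compute the cumulants up to order five.

\section{Non-crossing objects}\label{sec:nc}

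\subsection{Partitions and permutations}
Let $\cP(m)$ be the lattice of partitions of $[m]=\{1,\dots,m\}$, ordered by
refinement, with join $\vee$ and largest element $1_m$. In order relations and
joins, a permutation stands for its partition into cycles. A pairing is also
regarded as an involution. We write $\#(\cdot)$ for the number of blocks or
cycles. The blocks of $\sigma\vee\gamma$ are the \emph{components} of $\sigma$,
and a partition $\tau$ is \emph{connecting} if $\tau\vee\gamma=1_m$.

Multiplying a permutation by a transposition $(u,v)$ splits a cycle in two,
separating $u$ from $v$, if these points lie in one cycle. Otherwise it merges
their two cycles. We quote two further facts. The first is Euler's inequality
(see \cite[Equation 2.9]{MN}): for any two permutations $\sigma,\gamma\in S_m$,
\begin{equation}\label{eq:euler}
\#(\sigma)+\#(\gamma\sigma^{-1})+\#(\gamma)\le m+2\#(\sigma\vee\gamma).
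\end{equation}
We call $\sigma$ \emph{planar} if equality holds. The set
$\NC_2(m_1,\dots,m_r)$ consists of the planar connecting pairings. The second is
the formula of Leonov and Shiryaev \cite{LS}: if $Y_j$ is the product of the
random variables $y_u$ over the $j$th cycle of $\gamma$, then
\begin{equation}\label{eq:LS}
k_r(Y_1,\dots,Y_r)=\sum_{\tau\vee\gamma=1_m}\ \prod_{V\in\tau}k_{|V|}(y_u:u\in V).
\end{equation}
For example, taking every $Y_j$ to be $x\bar x$ gives
\begin{equation}\label{eq:cn}
c_n=\sum_{\substack{\tau\in\cP(2n)\text{ respects parity}\\
\tau\vee\gpar=1_{2n}}}b_\tau .
\end{equation}

\subsection{Partitioned permutations and higher order free cumulants}
Written out in terms of $\#$, the definition in \cite{CMSS} says that
$\PS_{\NC}(\gamma)$ is the set of $(\tau,\sigma)\in\cP(m)\times S_m$ such that
$\sigma\le\tau$, $\tau$ is connecting, and equality holds in \eqref{eq:nc}
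below. The free cumulants are the unique numbers, symmetric in their indices,
for which
\begin{equation}\label{eq:mc}
\alpha_{m_1,\dots,m_r}=\sum_{(\tau,\sigma)\in\PS_{\NC}(\gamma)}\kappa_{(\tau,\sigma)}
\end{equation}
for all $m_1,\dots,m_r$. Here $\kappa_{(\tau,\sigma)}$ is the product, over the
blocks of $\tau$, of the free cumulant indexed by the lengths of the cycles of
$\sigma$ in that block.

\begin{lemma}\label{lem:tree}
Let $\sigma\le\tau$ with $\tau$ connecting.
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{eq:nc}
\#(\gamma\sigma^{-1})-\#(\sigma)\le m-r+2-2\#(\tau),
\end{equation}
with equality if and only if $\sigma$ is planar and
$\Gamma(\tau,\sigma,\gamma)$ is a tree.
\item[(ii)] $\Gamma(\tau,\sigma,\gamma)$ is a tree if and only if $\tau$ is
minimal among the connecting partitions above $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
The graph is connected precisely when $\tau$ is connecting. Hence
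$\#(\sigma\vee\gamma)+\#(\tau)\le\#(\sigma)+1$, with equality exactly for a
tree. Substituting in \eqref{eq:euler} gives (i). A proper refinement of $\tau$
above $\sigma$ gives a graph with more vertices and as many edges, which cannot
be connected if we began with a tree. If instead there is a cycle, we can make
one of its edges into a separate block of $\tau$, and the graph stays connected.
This proves (ii).
\end{proof}

\section{Graphs and closed walks}\label{sec:graphs}

Fix $\pi\in\cP(m)$, and let $[u]$ be the block containing $u$. We regard the
blocks of $\pi$ as the vertices of a directed multigraph, and each $u\in[m]$ as
a \emph{step} from $[u]$ to $[\gamma(u)]$. These two vertices are the
\emph{ends} of the step, which is a \emph{loop} if they coincide. Each cycle of
$\gamma$ becomes a closed walk.

\begin{definition}
A set of steps is \emph{balanced} if it consists either of exactly two loops at
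one vertex, or of $n$ steps from $p$ to $q$ and $n$ steps from $q$ to $p$, for
some $n\ge1$ and some vertices $p\ne q$. A partition of $[m]$ is
\emph{balanced} (for $\pi$) if all its blocks are.
\end{definition}

\begin{remark}\label{rem:balanced}
The following facts are immediate from the definition.
\begin{itemize}
\item[(i)] A pairing $\sigma$ is balanced if and only if $\gamma\sigma\le\pi$.
The ends of a pair $\{u,v\}$ are then $[u]$ and $[v]$.
\item[(ii)] A balanced partition lies above some balanced pairing. It lies below
a unique maximal balanced partition, obtained by merging the blocks that have
the same two distinct ends.
\item[(iii)] A partition lying between two balanced partitions is balanced.
\item[(iv)] Call a set of steps \emph{Eulerian} if at every vertex as many of
them arrive as leave. Unions of cycles of $\gamma$ are Eulerian, and so are
unions of blocks of a balanced partition.
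\end{itemize}
\end{remark}

In the next lemma, note that the condition $\tau\vee\rho=\omega$ can be tested
on each block of $\omega$ separately.

\begin{lemma}\label{lem:local}
Let $\rho\le\omega$ be balanced partitions such that $\rho$ is a pairing and
$\Gamma(\omega,\rho,\gamma)$ is a tree. Then for every balanced $\tau\le\omega$,
\begin{equation}\label{eq:local}
\tau\vee\gamma=1_m\quad\Longleftrightarrow\quad\tau\vee\rho=\omega .
\end{equation}
Moreover, no other balanced pairing $\rho'\le\omega$ makes
$\Gamma(\omega,\rho',\gamma)$ a tree.
\end{lemma}

\begin{proof}
We first show that $\rho\le\tau\vee\gamma$. Let $B=\{u,v\}$ be a pair of $\rho$.
If $B$ consists of loops, it is a block of $\omega$ and hence of $\tau$. Suppose
it does not. Delete the edge $B$ from the tree, keep the part containing the
white end of $B$, and let $S\supseteq B$ be the union of the white vertices of
that part. Then $S$ is a union of cycles of $\gamma$. Also $S\setminus B$ is the
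union of the black vertices of that part, so it is a union of blocks of $\tau$.
Let $P$ be the block of $\tau\vee\gamma$ containing $u$. By
Remark~\ref{rem:balanced}(iv), both $P\cap S$ and $P\cap(S\setminus B)$ are
Eulerian, and therefore so is $P\cap B$. As $\{u\}$ is not Eulerian, $v\in P$.

If $\tau\vee\rho=\omega$, it follows that
$\tau\vee\gamma\ge\omega\vee\gamma=1_m$. Conversely, if $\tau$ is connecting,
then $\tau\vee\rho$ is a connecting partition between $\rho$ and $\omega$. It
equals $\omega$ by Lemma~\ref{lem:tree}(ii).

Finally, suppose $\Gamma(\omega,\rho',\gamma)$ is a tree. Taking $\tau=\rho'$ in
the first paragraph, each pair of $\rho$ lies in the intersection of a block of
$\rho'\vee\gamma$ with a block of $\omega$. A tree has no parallel edges, so
this intersection is a single pair of $\rho'$. Thus $\rho'=\rho$.
\end{proof}

\section{Asymptotics of the cumulants}\label{sec:asymptotics}

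Expand the traces as sums over maps $i:[m]\to[N]$, and apply \eqref{eq:LS} with
$y_u=x_{i(u),i(\gamma(u))}$. Let $\pi$ be the partition of $[m]$ into level sets
of $i$. The assumptions on the entries say that $k_{|V|}(y_u:u\in V)$ equals
$\beta_{|V|}$ if $V$ is balanced for $\pi$, and is zero otherwise. With
$(N)_j=N(N-1)\cdots(N-j+1)$, the quantity under the limit in \eqref{eq:alpha} is
therefore
\begin{equation}\label{eq:expansion}
\sum_{\pi\in\cP(m)}\frac{(N)_{\#(\pi)}}{N^{m/2-r+2}}
\sum_{\substack{\tau\text{ balanced for }\pi\\ \tau\vee\gamma=1_m}}b_\tau .
\end{equation}
We shall group the partitions $\tau$ according to the maximal balanced partition
$\omega$ above them.

\begin{lemma}\label{lem:bound}
Let $\omega$ be a maximal balanced partition for $\pi$, and suppose that
$\omega$ is connecting. Then $\#(\pi)\le m/2-r+2$. If equality holds, then every
balanced pairing below $\omega$ is planar, and for one of them, $\rho$, the
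graph $\Gamma(\omega,\rho,\gamma)$ is a tree.
\end{lemma}

\begin{proof}
Let $\sigma\le\omega$ be a balanced pairing. Since $\omega$ is connecting, the
components of $\sigma$ can be listed as $W_1,\dots,W_s$ so that, for each
$j\ge2$, some block of $\omega$ meets both $W_j$ and an earlier component. Such
a block has at least four elements, and hence two distinct ends. Thus the walks
in $W_j$ visit at least two vertices that were visited by earlier components. As
$\gamma\sigma\le\pi$, the number of vertices visited by any component is at most
the number of cycles of $\gamma\sigma$ in it. With \eqref{eq:euler} this gives
\[
\#(\pi)\le\#(\gamma\sigma)-2(s-1)\le m/2-r+2 .
\]
Suppose that equality holds. Then, for every choice of $\sigma$ and of the list,
$\sigma$ is planar and
\begin{itemize}
\item[(a)] distinct cycles of $\gamma\sigma$ in one component lie in distinct
blocks of $\pi$;
\item[(b)] each $W_j$ with $j\ge2$ visits exactly two vertices visited by
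earlier components.
\end{itemize}
Choose a balanced pairing $\rho\le\omega$ with $\#(\gamma\rho)$ as large as
possible. The graph $\Gamma(\omega,\rho,\gamma)$ is connected, and we show that
it has no cycle.

Suppose that $\{u,v\}$ and $\{u',v'\}$ are parallel edges. They lie in one block
of $\omega$, so we may assume $[u]=[u']\ne[v]=[v']$. They also lie in one
component. By (a), $u$ and $u'$ are in one cycle of $\gamma\rho$, and $v$ and
$v'$ are in another. Now $\rho'=\rho\,(u,u')(v,v')$ is the balanced pairing
below $\omega$ in which these two pairs are replaced by $\{u,v'\}$ and
$\{u',v\}$. It has $\#(\gamma\rho')=\#(\gamma\rho)+2$, contrary to the choice of
$\rho$.

Suppose that a longer cycle passes through the white vertices $W_1,\dots,W_l$ in
this order, where $l\ge2$. We may begin our list with these components. The two
neighbours of $W_l$ on the cycle are different blocks of $\omega$, each of which
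meets an earlier component. Each has two distinct ends, and they do not have the
same two ends because $\omega$ is maximal. So $W_l$ visits at least three
vertices visited earlier, contrary to (b).
\end{proof}

\begin{notation}\label{not:limit}
We call $(\pi,\omega)$ a \emph{limit pair} if it satisfies the hypotheses of
Lemma~\ref{lem:bound} and $\#(\pi)=m/2-r+2$. Given a limit pair and its pairing
$\rho$, we identify each block $E$ of $\omega$ with $[2n]$, where $2n=|E|$. We
do so in such a way that $\rho|_E$ becomes $\gpar$ and, unless $E$ is a pair of
loops, the parity of a step records its direction. A partition $\tau\le\omega$
is then balanced if and only if every $\tau|_E$ respects parity.
\end{notation}

\begin{proposition}\label{prop:factor}
The limit \eqref{eq:alpha} exists, and
\[
\alpha_{m_1,\dots,m_r}=\sum_{(\pi,\omega)\text{ limit pair}}c_\omega .
\]
\end{proposition}

\begin{proof}
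By Lemma~\ref{lem:bound}, \eqref{eq:expansion} converges to the sum of $b_\tau$
over all limit pairs $(\pi,\omega)$ and all balanced connecting $\tau\le\omega$.
By \eqref{eq:local}, the conditions on $\tau$ say that, for each block $E$ of
$\omega$, the restriction $\tau|_E$ is one of the partitions in \eqref{eq:cn}
with $2n=|E|$. So the sum over $\tau$ is $\prod_{E\in\omega}c_{|E|/2}$.
\end{proof}

\begin{example}
For $m_1=m_2=4$ a limit pair has four vertices. Either the two walks go around a
square in opposite directions ($4$ ways), or each goes around a tree with two
edges and the two trees share one edge ($32$ ways). Hence
$\alpha_{4,4}=4c_1^4+32c_1^2c_2=36\beta_2^4+32\beta_2^2\beta_4$.
\end{example}

\section{Identification of the leading order}\label{sec:leading}

Put $d_n=2^{1-n}\delta_n$. For a pairing $\sigma\le\tau$ we then have
$\delta_\tau=2^{\#(\sigma)-\#(\tau)}d_\tau$.

\subsection{A single entry}
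We begin by rewriting the recursion \eqref{eq:rec}.

\begin{lemma}\label{lem:single}
For every $n\ge1$ we have $\sum_{(\tau,\sigma)\in\cT_n}d_\tau=c_n$.
\end{lemma}

\begin{proof}
Take $\gamma=\gpar$, and let $\sigma$ be a pairing with $s$ components. In each
component the pairs of $\gamma$ and of $\sigma$ alternate around a cycle of even
length. So $\#(\gamma\sigma)=2s$, and $\sigma$ is planar. Thus
$(\tau,\sigma)\in\PS_{\NC_2}(\gamma)$ exactly when $\Gamma(\tau,\sigma,\gamma)$
is a tree, in which case $s=n+1-\#(\tau)$. In particular $\tau=1_{2n}$ occurs
only with $\sigma=\gamma$, and \eqref{eq:rec} reads
\[
\sum_{(\tau,\sigma)\in\PS_{\NC_2}(\gamma)}2^{s}(d_\tau-b_\tau)=2^{n}C_{2n}.
\]
There are $2^n$ two-colourings of $[2n]$ in which each pair of $\gamma$ has both
colours, and $2^s$ of them do the same for each pair of $\sigma$. Each of the
$2^n$ is carried to the colouring by parity by a permutation commuting with
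$\gamma$. Summing over colourings first and dividing by $2^n$, we get
\[
\sum_{(\tau,\sigma)\in\cT_n}d_\tau=\sum_{(\tau,\sigma)\in\cT_n}b_\tau+C_{2n}.
\]
If the two blocks of $\pi$ are the odd and the even numbers, then the balanced
partitions are those respecting parity. So by the last assertion of
Lemma~\ref{lem:local}, no $\tau$ occurs twice in $\cT_n$. The terms of
\eqref{eq:cn} that do not occur at all add up to $C_{2n}$, so the right side is
$c_n$.
\end{proof}

\subsection{The moments}

\begin{lemma}\label{lem:count}
Let $(\tau,\sigma)\in\LF(\gamma)$. Exactly $2^{\#(\sigma)-\#(\tau)}$ partitions
$\pi$ with $m/2-r+2$ blocks make both $\sigma$ and $\tau$ balanced.
\end{lemma}

\begin{proof}
List the components of $\sigma$ as $W_1,\dots,W_s$ so that, for each $j\ge2$,
some block of $\tau$ meets both $W_j$ and an earlier component. Since
$\Gamma(\tau,\sigma,\gamma)$ is a tree, $s-1=\#(\sigma)-\#(\tau)$, and exactly
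one pair $\{u_j,v_j\}$ in $W_j$ shares its block of $\tau$ with a pair in an
earlier component. Fix one such earlier pair $\{u'_j,v'_j\}$. By hypothesis,
neither pair is a loop block.

Start from the partition into cycles of $\gamma\sigma$. For $j=2,\dots,s$ in
turn, merge the blocks of $u_j$ and $v_j$ with those of $u'_j$ and $v'_j$, one
with each, in either of the two ways. By induction, each stage attaches two
cycles from $W_j$ to two different earlier blocks, and two cycles of one
component never end up in the same block. We obtain $2^{s-1}$ distinct
partitions. Each has $\#(\gamma\sigma)-2(s-1)=m/2-r+2$ blocks, because $\sigma$
is planar. Each makes $\sigma$ balanced. It also makes $\tau$ balanced, since in
a block with several pairs all the pairs now have the same two distinct ends.

Conversely, any $\pi$ that makes $\sigma$ and $\tau$ balanced lies above one of
these partitions, and equals it if it has as many blocks.
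\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Consider the triples $(\pi,\tau,\sigma)$ such that $\#(\pi)=m/2-r+2$, the
pairing $\sigma$ and the partition $\tau\ge\sigma$ are balanced for $\pi$, and
$\Gamma(\tau,\sigma,\gamma)$ is a tree. We sum $d_\tau$ over these triples in
two ways.

First fix $\pi$ and the maximal balanced partition $\omega\ge\tau$; they form a
limit pair. Every partition between $\sigma$ and $\omega$ is balanced. So by
Lemma~\ref{lem:tree}(ii) and \eqref{eq:local}, the tree condition says that
$\tau$ is minimal among the partitions $\tau'\ge\sigma$ with
$\tau'\vee\rho=\omega$. This is a separate condition on each block $E$ of
$\omega$. By Lemma~\ref{lem:tree}(ii), applied now to $\gpar$ as in
Notation~\ref{not:limit}, the permitted restrictions $(\tau|_E,\sigma|_E)$ are
exactly the elements of $\cT_{|E|/2}$. By Lemma~\ref{lem:single} the limit pair
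contributes $c_\omega$, and by Proposition~\ref{prop:factor} the total is
$\alpha_{m_1,\dots,m_r}$.

Now fix $(\tau,\sigma)$ instead. If it occurs in a triple, then $\sigma$ is
planar by Lemma~\ref{lem:bound}, so $(\tau,\sigma)\in\PS_{\NC_2}(\gamma)$. A
loop block $\{u,v\}$ has $[u]=[v]$, so it is a pair of loops and must be a block
of $\tau$. Hence $(\tau,\sigma)$ is loop free. By Lemma~\ref{lem:count}, every
element of $\LF(\gamma)$ contributes
$2^{\#(\sigma)-\#(\tau)}d_\tau=\delta_\tau$.
\end{proof}

\subsection{The free cumulants}
It remains to remove the loop free condition, which we do by inclusion and
exclusion. If $S$ is a set of pairs of a pairing $\sigma$, let $\sigma_S$ be the
involution obtained by breaking each of them into two fixed points.

\begin{lemma}\label{lem:break}
Let $\sigma\le\tau$ be a pairing and $S$ a set of its pairs. Then
$(\tau,\sigma_S)\in\PS_{\NC}(\gamma)$ if and only if
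$(\tau,\sigma)\in\PS_{\NC}(\gamma)$ and every pair in $S$ is a loop block of
$\sigma$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ is connecting. Put
$f(S)=\#(\gamma\sigma_S)-\#(\sigma_S)$, and let $M$ be the right side of
\eqref{eq:nc}. Thus $f(S)\le M$, with equality if and only if
$(\tau,\sigma_S)\in\PS_{\NC}(\gamma)$. Adding a pair $\{u,v\}$ to $S$ multiplies
$\gamma\sigma_S$ by $(u,v)$. This leaves $f$ unchanged if it splits a cycle, and
lowers $f$ by $2$ otherwise.

If $f(S)=M$, then $f(\emptyset)=M$ and $f(\{B\})=M$ for every $B\in S$. So
$(\tau,\sigma)$ is non-crossing and every such $B$ is a loop block.

Conversely, suppose that $f(\emptyset)=M$ and that $B=\{u,v\}\in S$ is a loop
block. Then $f(\{B\})=M$, so $\Gamma(\tau,\sigma_{\{B\}},\gamma)$ is a tree. Its
edges $\{u\}$ and $\{v\}$ have the same black end, and hence different white
ends. As $\sigma_S\le\sigma_{\{B\}}$, the points $u$ and $v$ lie in different
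components of $\sigma_S$, and so in different cycles of $\gamma\sigma_S$. Thus
adding $B$ to $S\setminus\{B\}$ splits a cycle, and
$f(S)=f(S\setminus\{B\})$. If all pairs in $S$ are loop blocks, induction gives
$f(S)=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cumulants}]
By uniqueness, it suffices to check that the stated values satisfy
\eqref{eq:mc}. With these values, only involutions with an even number of fixed
points in each block of $\tau$ contribute to the right side. The factor
$u!/(2^{u/2}(u/2)!)$ counts the ways of pairing the $u$ fixed points in a block.
Make such a choice in every block, and call the resulting pairing $\sigma$ and
the set of new pairs $S$. The right side of \eqref{eq:mc} becomes the sum of
$(-1)^{|S|}\delta_\tau$ over all $(\tau,\sigma,S)$ such that $\sigma\le\tau$,
$(\tau,\sigma_S)\in\PS_{\NC}(\gamma)$, and no pair in $S$ is a block of $\tau$.
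The last restriction expresses $\kappa_{1,1}=0$. By Lemma~\ref{lem:break} this
sum is
\[
\sum_{(\tau,\sigma)\in\PS_{\NC_2}(\gamma)}\delta_\tau
\sum_{S\subseteq L(\tau,\sigma)}(-1)^{|S|},
\]
where $L(\tau,\sigma)$ is the set of loop blocks that are not blocks of $\tau$.
The inner sum is $1$ if $(\tau,\sigma)$ is loop free and $0$ otherwise. By
Theorem~\ref{thm:moments} the total is $\alpha_{m_1,\dots,m_r}$.
\end{proof}

\subsection{Solution of the recursion and cumulants of low order}
Here we quote one more fact, due to Biane \cite{B}; see also
\cite[Lecture 23]{NS}. For $\zeta=(1,2,\dots,n)$, passing to the partition into
cycles is a bijection from $\{\eta\in S_n:\#(\eta)+\#(\zeta\eta^{-1})=n+1\}$
onto the set $\NC(n)$ of non-crossing partitions of $[n]$.

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
A pairing $\sigma$ of $[2n]$ respecting parity has the pairs $\{2j,2\xi(j)-1\}$
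for a unique $\xi\in S_n$. If we number the pairs by $j$, the blocks of
$\sigma\vee\gpar$ become the cycles of $\xi$, and $\tau\ge\sigma$ becomes a
partition of $[n]$. The factorial in $d_l=(l-1)!\,R_l$ counts the cyclic orders
on a block of size $l$. Choosing one on each block turns $\tau$ into a
permutation $\eta$. By Lemma~\ref{lem:single}, $c_n$ is therefore the sum of
$\prod_{V\in\eta}R_{|V|}$ over the pairs $(\xi,\eta)$ with
\[
\xi\vee\eta=1_n,\qquad\#(\xi)+\#(\eta)=n+1 .
\]
Given the second condition, the first holds if and only if $\zeta=\xi\eta$ is an
$n$-cycle: one direction is clear, and the other follows from \eqref{eq:euler}.
The $(n-1)!$ possible cycles $\zeta$ are conjugate, and by Biane's bijection
each contributes $\sum_{\nu\in\NC(n)}\prod_{V\in\nu}R_{|V|}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gue}]
For the GUE, $|x|^2$ is exponential with mean $1$, so $c_n=(n-1)!$.
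Proposition~\ref{prop:closed} gives $\delta_1=1$ and $\delta_n=0$ for $n\ge2$.
Only the terms with $\tau=\sigma$ survive in Theorem~\ref{thm:moments}, and
these correspond to the planar connecting pairings.
\end{proof}

We end with the first few values. From \eqref{eq:cn},
\begin{align*}
c_1&=\beta_2,\qquad c_2=\beta_4+\beta_2^2,\qquad
c_3=\beta_6+6\beta_2\beta_4+2\beta_2^3,\\
c_4&=\beta_8+15\beta_4^2+12\beta_2\beta_6+36\beta_2^2\beta_4+6\beta_2^4,\\
c_5&=\beta_{10}+90\beta_4\beta_6+20\beta_2\beta_8+300\beta_2\beta_4^2
+120\beta_2^2\beta_6+240\beta_2^3\beta_4+24\beta_2^5 .
\end{align*}
Proposition~\ref{prop:closed} now gives
\[
\kappa_2=\beta_2,\quad\kappa_{2,2}=2\beta_4,\quad\kappa_{2,2,2}=4\beta_6,\quad
\kappa_{2,2,2,2}=8\beta_8+24\beta_4^2,
\]
in agreement with \cite[\S5.4]{MM}. The one cumulant of order five that is not
evaluated there is
\[
\kappa_{2,2,2,2,2}=16\beta_{10}+480\beta_4\beta_6 .
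\]

\end{document}
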